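\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},topsep=4pt,itemsep=2pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\par\smallskip\noindent{\bfseries\boldmath #1}\enspace}
\title{Perfect state transfer on trees and on graphs of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that $P_3$ and $P_4$ are the only trees with Laplacian perfect pair state transfer, as suspected by Chen and Godsil. The conclusion holds in every connected graph, provided that each of the two pairs is joined by a path of bridges. On trees it extends to plus states and to the signless Laplacian. The same spectral constraints determine all connected graphs of maximum degree at most four with adjacency perfect state transfer between vertices. In particular, the $3$-cube is the only cubic example, as conjectured by Severini, and exactly four connected subgraphs of the square lattice occur, up to isomorphism.
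\end{abstract}

\section{Introduction}\label{sec:intro}
A single excitation in a uniformly coupled spin network evolves under the Laplacian $L$ of the network in the Heisenberg model \cite{bose}, and under its adjacency matrix $A$ in the XX model \cite{christandl}. A real symmetric matrix $M$ admits \textbf{perfect state transfer} (PST) between linearly independent real vectors $u,v$ if
\[
 \exp(-i\tau M)u=\gamma v
\]
for some $\tau>0$ and $|\gamma|=1$. Graphs are finite, simple and unweighted. We write $\ee_a$ for the characteristic vector of a vertex $a$, $\one_S$ for that of a set $S$, $N(a)$ for the neighborhood of $a$, and $d_a$ for its degree. For $a\ne b$, the vector $\ee_a-\ee_b$ is a \textbf{pair state} and $\ee_a+\ee_b$ is a \textbf{plus state}. These represent maximally entangled states of two qubits.

Transfer between vertices of a tree is well understood. Coutinho and Liu \cite{liu} showed that only $P_2$ has it for $L$, and Coutinho, Juliano, and Spier \cite{trees} showed that only $P_2$ and $P_3$ have it for $A$. Chen and Godsil \cite{chen} introduced Laplacian transfer between pair states and found it on $P_3$ and $P_4$. After checking all trees on at most $16$ vertices, they suspected that there are no further examples among trees, and left this open. Ojha, Monterde, and Pal \cite[Section~8]{ojha} recently asked whether there are infinitely many, for $L$ and for related matrices. Our first result settles the question for $L$, and it allows cycles elsewhere in the graph.

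\begin{theorem}\label{thm:bridges}
Let $G$ be a connected graph, and let $\{a,b\}\ne\{c,d\}$ be pairs of vertices, each joined by a path all of whose edges are bridges. Then $L$ admits PST between $\ee_a-\ee_b$ and $\ee_c-\ee_d$ if and only if one of the following holds:
\begin{enumerate}
\item $G\cong P_3$, and the pairs are its two edges;
\item $G\cong P_4$, and the pairs are its two end edges or its two pairs at distance two.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:trees}
Let $T$ be a tree other than $P_3$ and $P_4$. Then:
\begin{enumerate}
\item Neither the Laplacian nor the signless Laplacian of $T$ admits PST between two vectors, each of which is a pair state or a plus state.
\item The line graph of $T$ has no adjacency PST between vertices.
\end{enumerate}
\end{corollary}

Some hypothesis of this kind is needed. Laplacian pair transfer occurs in infinitely many unicyclic graphs, and in almost all trees once two loops are added \cite[Section~4]{ojha}.

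A degree bound is the other natural form of sparsity. Godsil \cite{godsil} proved that, for each bound, only finitely many connected graphs have adjacency PST between vertices. Severini \cite{severini} proved that the cube $Q_3$ is the only periodic connected cubic graph with PST, and conjectured that periodicity can be dropped. This question and its extension to maximum degree three also appear in the problem list \cite{slides}. We give the complete list for maximum degree four.

To describe it, take disjoint sets $X,Y,C$ and a multiset $\mathcal Z$ of nonempty subsets of their union. The associated \textbf{layered graph} has vertex set $\{a,b\}\cup X\cup Y\cup C\cup\mathcal Z$. Its edges join $a$ to $X\cup C$, join $b$ to $Y\cup C$, and join each member of $\mathcal Z$ to its elements. Table~\ref{tab:layered} defines six layered graphs $J_1,\ldots,J_6$. Let $\mathcal H$ be the family of layered graphs with $|X|=|Y|=4$ and $C=\varnothing$ in which each member of $\mathcal Z$ has two elements in $X$ and two in $Y$, and each element of $X\cup Y$ lies in three members. These graphs are $4$-regular on $16$ vertices, and $Q_4$ is one of them.

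\begin{table}[htbp]
\centering
\caption{Layered graphs with $X=\{x_1,x_2\}$ and $Y=\{y_1,y_2\}$. Sets are written as words, and a coefficient gives the multiplicity. Both $J_1$ and $J_4$ are $P_3\square P_3$, with different pairs $a,b$.}
\label{tab:layered}
\begin{tabular}{@{}lllr@{}}
\toprule
Graph & $C$ & $\mathcal Z$ & Order\\
\midrule
$J_1$ & $\varnothing$ & $x_1y_1,\ x_2y_2,\ x_1x_2y_1y_2$ & $9$\\
$J_2$ & $\varnothing$ & $3\,x_1y_1,\ 3\,x_2y_2$ & $12$\\
$J_3$ & $\varnothing$ & $2\,x_1y_1,\ 2\,x_2y_2,\ x_1y_2,\ x_2y_1$ & $12$\\
$J_4$ & $c_1$ & $x_1y_1c_1,\ x_2y_2c_1$ & $9$\\
$J_5$ & $c_1c_2$ & $x_1y_1,\ x_2y_2,\ c_1c_2$ & $11$\\
$J_6$ & $c_1c_2$ & $x_1y_1,\ x_2y_2,\ 2\,c_1,\ 2\,c_2$ & $14$\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}\label{thm:degree}
Let $G$ be a connected graph of maximum degree at most four. Then $A$ admits PST between $\ee_a$ and $\ee_b$ if and only if, up to an isomorphism preserving $\{a,b\}$, one of the following holds:
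\begin{enumerate}
\item $G=K_2$, or $G=K_{2,k}$ with $1\leq k\leq4$ and $\{a,b\}$ is a part;
\item $G=Q_3$ and $a,b$ are antipodal, or $G=K_4\square K_2$ and the edge $ab$ joins the two copies of $K_4$;
\item $G$ is one of $J_1,\ldots,J_6$, or belongs to $\mathcal H$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:lattices}
Up to isomorphism, the connected graphs with adjacency PST between vertices are:
\begin{enumerate}
\item $K_2,P_3,C_4,K_{2,3},Q_3$ among graphs of maximum degree at most three, and hence only $Q_3$ among cubic graphs;
\item $K_2,P_3$ among subgraphs of the hexagonal lattice;
\item $K_2,P_3,C_4,P_3\square P_3$ among subgraphs of the square lattice.
\end{enumerate}
\end{corollary}

Both theorems rest on the fact that the eigenvalues involved in a transfer are at least $\sqrt2$ apart. For vertex states this is due to Coutinho, Juliano, and Spier \cite[Theorem~14]{decorated}, and we use the refinement by Song \cite[Lemma~2.1]{song}. The cubic case follows quickly from this gap, although we have not seen it recorded. For Theorem~\ref{thm:bridges}, the gap and the effective resistance force most of a spectral measure onto one eigenvalue, and local estimates for eigenvectors show that no eigenvalue can carry that much. Song \cite[Section~4.2]{song} makes a comparison of this type at the adjacency eigenvalue zero. Section~\ref{sec:tools} collects the spectral tools, Section~\ref{sec:bridges} proves Theorem~\ref{thm:bridges}, and Section~\ref{sec:degree} proves Theorem~\ref{thm:degree}.

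\section{Spectral tools}\label{sec:tools}
\subsection{Arithmetic conditions for transfer}
Let $M=\sum_\mu\mu E_\mu$ be the spectral decomposition of a real symmetric matrix. The \textbf{support} of a real vector $w$ is $\Phi_w=\{\mu:E_\mu w\ne0\}$. Given $u,v$, put
\[
 w_\pm=u\pm v,\qquad \Phi^\pm=\Phi_{w_\pm},\qquad \Phi=\Phi^+\cup\Phi^-.
\]
The next lemma combines the standard conditions for transfer, as in \cite{chen,godsil}, with the reduction modulo two from \cite[Lemma~2.1]{song}. We include a proof because we need it for more general vectors than vertex states.

\begin{lemma}\label{lem:arithmetic}
Let $M$ be a symmetric integer matrix admitting PST between integer vectors $u,v$ with $u\not\equiv v\pmod2$. Then $E_\mu u=\pm E_\mu v$ for every $\mu$, the sets $\Phi^\pm$ are nonempty and disjoint, and there is $\kappa>0$ with the following properties:
\begin{enumerate}
\item The difference of two elements of $\Phi$ is an even multiple of $\kappa$ if they lie in the same set $\Phi^\pm$, and an odd multiple otherwise.
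\item Either $\kappa\in\Z$ and $\Phi\subset\Z$, or $\kappa$ is irrational and there is $s\in\Z$ such that $\Phi\subset s+\kappa\Z$ and both $\Phi^\pm$ are symmetric about $s$.
\item $\kappa^2$ is an even integer. Thus $\kappa\geq\sqrt2$, and $\kappa\geq2$ if $\min\Phi$ is rational.
\end{enumerate}
Conversely, for any real $u,v$, if $\Phi^\pm$ are nonempty and \textup{(i)} holds for some $\kappa>0$, then PST occurs at time $\pi/\kappa$.
\end{lemma}
\begin{proof}
(i) Transfer at time $\tau$ gives $e^{-i\tau\mu}E_\mu u=\gamma E_\mu v$. Both projections are real, so they agree up to sign, and $e^{-i\tau\mu}=\pm\gamma$ on $\Phi^\pm$. The two sets are disjoint, and they are nonempty since $w_\pm\ne0$. Thus (i) holds with $\pi/\tau$ in place of $\kappa$. Let $\kappa$ be the positive generator of the additive group generated by the differences. It is an odd multiple of $\pi/\tau$, so (i) holds for $\kappa$ as well.

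(ii) The polynomial $m_\pm(t)=\prod_{\mu\in\Phi^\pm}(t-\mu)$ is the minimal polynomial of $M$ on $w_\pm$, and so belongs to $\Z[t]$. Every Galois automorphism $\sigma$ therefore permutes each of $\Phi^\pm$, and $\sigma(\kappa)=\pm\kappa$. As $\kappa$ is an algebraic integer, $\kappa^2\in\Z$. If $\sigma(\kappa)=\kappa$, then $\sigma$ acts on the finite set $\Phi$ as a translation, hence trivially. Otherwise it acts as the reflection in $s=(\min\Phi+\max\Phi)/2$. For $\kappa\in\Z$ this gives $\Phi\subset\Z$. For irrational $\kappa$ the reflection occurs, and $2(\mu-s)=\mu-\sigma(\mu)\in2\kappa\Z$ for each $\mu\in\Phi$. Then $s$ is an algebraic integer fixed by all automorphisms, so $s\in\Z$.

(iii) In the integral case let $s$ be any element of $\Phi$. In both cases the parity of $j$ determines which of $\Phi^\pm$ contains $s+j\kappa$. Suppose $\kappa^2$ is odd. Modulo two, a linear factor $t-s-j\kappa$ with integer coefficients becomes $t-s-j$, and $(t-s)^2-j^2\kappa^2$ becomes $(t-s-j)^2$. Hence $m_+$ and $m_-$ are coprime modulo two. But both annihilate the nonzero vector $w_+\equiv w_-$ modulo two, a contradiction. Finally, if $\kappa$ is irrational, then the only possible rational element of $\Phi$ is its center $s$, which is not its minimum.

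For the converse, $\exp(-i\pi M/\kappa)$ multiplies $w_+$ by some $\gamma$ and $w_-$ by $-\gamma$.
\end{proof}

\subsection{Resistance and interlacing}
Let $L$ be the Laplacian of a connected graph, with Moore--Penrose inverse $L^\dagger$. For a nonzero vector $w\perp\one$, put
\[
 R(w)=w^TL^\dagger w,\qquad h(w)=\frac{\|w\|^2}{R(w)}.
\]
If $px$ is a bridge and $V_p$ is the vertex set of the component of $G-px$ containing $p$, then
\begin{equation}\label{eq:side}
 L\one_{V_p}=\ee_p-\ee_x.
\end{equation}
Any other edge has both ends on the same side of $px$. Thus the vectors $\ee_p-\ee_x$, one for each bridge, are orthonormal for the form $L^\dagger$. If $w$ is a linear combination of them, then $R(w)$ is the sum of the squares of its coefficients.

\begin{lemma}\label{lem:mass}
Suppose distinct elements of $\Phi_w$ differ by at least $2\sqrt2$, and let $\lambda=\min\Phi_w$. Then $\lambda\leq h(w)$, with equality only if $w$ is an eigenvector, and
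\[
 \|E_\lambda w\|^2\geq\lambda R(w)\left(1-\frac{h(w)-\lambda}{2\sqrt2}\right).
\]
\end{lemma}
\begin{proof}
The weights $\nu_\mu=\|E_\mu w\|^2/(\mu R(w))$ form a probability distribution on $\Phi_w$ with mean $h(w)$. Hence $h(w)\geq\lambda+2\sqrt2(1-\nu_\lambda)$.
\end{proof}

We also need a familiar form of interlacing.
\begin{lemma}\label{lem:interlace}
Let $F(t)=\sum_{i=1}^r c_i/(t-\theta_i)$, where $c_i>0$ and $\theta_1<\cdots<\theta_r$, and put $\theta_{r+1}=\infty$. The equation $F(t)=1$ has exactly $r$ solutions $\alpha_i\in(\theta_i,\theta_{i+1})$, and $\sum_i(\alpha_i-\theta_i)=\sum_i c_i$.
\end{lemma}
\begin{proof}
Each interval contains a solution by continuity. The solutions are the roots of the monic polynomial $(1-F(t))\prod_i(t-\theta_i)$ of degree $r$, and its second coefficient gives their sum.
\end{proof}

\section{Pair transfer across bridges}\label{sec:bridges}
Until Section~\ref{sec:conclusion}, assume the hypotheses of Theorem~\ref{thm:bridges}, and suppose $L$ admits PST between $u=\ee_a-\ee_b$ and $v=\ee_c-\ee_d$. By Lemma~\ref{lem:arithmetic},
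\begin{equation}\label{eq:cospectral}
 u^Tf(L)u=v^Tf(L)v
\end{equation}
for every function $f$. In particular $R(u)=R(v)$, so the two paths of bridges $P,P'$ have the same length $\ell$. Interchanging $c,d$ if necessary, assume $\min\Phi\in\Phi^+$, and put
\[
 w=u-v,\qquad \lambda=\min\Phi^-,\qquad z=E_\lambda w.
\]
All elements of $\Phi$ are positive, so $\lambda>\kappa\geq\sqrt2$. Lemma~\ref{lem:mass} applies to $w$. We will use
\begin{equation}\label{eq:z}
 Lz=\lambda z,\qquad w^Tz=\|z\|^2>0,\qquad w_+^Tz=0.
\end{equation}

\subsection{Reduction to three configurations}
\begin{lemma}\label{lem:configurations}
One of the following holds:
\begin{enumerate}
\item The symmetric difference of $E(P)$ and $E(P')$ consists of two disjoint edges $px,qy$, and $w=\pm(\ee_p-\ee_x)\pm(\ee_q-\ee_y)$.
\item $P,P'$ are edge-disjoint paths of length $\ell\in\{1,2\}$ from a vertex $m$ to vertices $p,q$, and $w=\pm(\ee_p+\ee_q-2\ee_m)$, $w_+=\pm(\ee_p-\ee_q)$.
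\end{enumerate}
\end{lemma}
\begin{proof}
Each of $P,P'$ has $r\geq1$ edges outside the other. When $w$ is expanded along the bridges, these $2r$ edges have coefficient $\pm1$, and common edges have coefficient $0$ or $\pm2$. Also $\|w\|^2=4-2u^Tv\in\{2,4,6\}$. Since $h(w)\geq\lambda>\sqrt2$,
\[
 R(w)<\|w\|^2/\sqrt2<5.
\]
Thus no coefficient is $\pm2$, and $R(w)=2r$. The value $\|w\|^2=2$ is impossible. If $\|w\|^2=4$, then $r=1$, and the two edges are disjoint because two edges with a common end would give $\|w\|^2\in\{2,6\}$. If $\|w\|^2=6$, then $w=\pm\bigl((\ee_p-\ee_m)+(\ee_q-\ee_m)\bigr)$, where $\{p,m\}$ and $\{q,m\}$ are the two pairs. A common edge would now have coefficient $\pm2$, so $\ell=r\leq2$.
\end{proof}

\subsection{Two disjoint bridges}
Label two disjoint bridges $px,qy$ so that the side $V_p$ of $px$ does not contain $qy$, and the side $V_q$ of $qy$ does not contain $px$. Then $V_p$, $V_q$, and $\{x,y\}$ are pairwise disjoint.

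\begin{lemma}\label{lem:two}
If a vector $w=\pm(\ee_p-\ee_x)\pm(\ee_q-\ee_y)$ satisfies $Lw=2w$, then $G\cong P_4$.
\end{lemma}
\begin{proof}
A neighbor of $p$ other than $x$ is adjacent to none of $x,y,q$, so it would have a nonzero coordinate in $Lw$. Hence $p$ is a leaf, and so is $q$. Normalize $w_p=1$ and $w_x=-1$. The equation at $x$ reads $d_x=1-A_{xy}w_y$. Connectivity gives $d_x\geq2$, so $x,y$ are adjacent and $d_x=2$. Likewise $d_y=2$.
\end{proof}

For the next two lemmas, assume the first configuration of Lemma~\ref{lem:configurations}, with $\sqrt2<\lambda<2$.

\begin{lemma}\label{lem:balance}
If $x,y$ are adjacent and $p$ is a leaf, then $|z_x|=|z_y|$.
\end{lemma}
\begin{proof}
At a leaf $p$ we have $z_x=(1-\lambda)z_p$. It suffices to show that $q$ is a leaf and $|z_p|=|z_q|$.

\step{Case 1: $\ell=1$.}
Here $u,v$ are $\ee_p-\ee_x$ and $\ee_q-\ee_y$, up to order and signs. With $n=|V(G)|$, equation~\eqref{eq:side} gives $\|L^\dagger(\ee_p-\ee_x)\|^2=|V_p|(n-|V_p|)/n$, and similarly for $q$. These numbers agree by \eqref{eq:cospectral}, and $|V_p|+|V_q|<n$. Thus $|V_q|=|V_p|=1$. Now $w_+^Tz=0$ gives $|z_p-z_x|=|z_q-z_y|$, that is, $|z_p|=|z_q|$.

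\step{Case 2: $\ell\geq2$.}
The bridges form a forest, so the common edges of $P,P'$ form a path. The disjoint edges $px,qy$ extend it at opposite ends, which must be $x,y$. Since $x,y$ are adjacent and the path consists of bridges, it is the edge $xy$. Thus $u,v$ are $\ee_p-\ee_y$ and $\ee_x-\ee_q$, up to order and a common sign. In each pair the two vertices are nonadjacent and have exactly one common neighbor. Applying \eqref{eq:cospectral} to $L$ and $L^2$ gives
\[
 d_p+d_y=d_x+d_q,\qquad d_p^2+d_y^2=d_x^2+d_q^2.
\]
Hence $\{d_p,d_y\}=\{d_x,d_q\}$. As $d_p=1<d_x$, we get $d_q=1$. Finally,
$0=\pm w_+^Tz=z_p+z_x-z_y-z_q=(2-\lambda)(z_p-z_q)$.
\end{proof}

Put $\varphi_p=\one_{V_p}^Tz$ and $\varphi_q=\one_{V_q}^Tz$. By \eqref{eq:side},
\begin{equation}\label{eq:flow}
 z_p-z_x=\lambda\varphi_p,\qquad z_q-z_y=\lambda\varphi_q.
\end{equation}

\begin{lemma}\label{lem:local}
We have $\|z\|^2\geq c(\lambda)(\varphi_p^2+\varphi_q^2)$, where
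\[
 c(\lambda)=\min\{2,\ 2+\lambda(2-\lambda)(2\lambda-3)\}.
\]
\end{lemma}
\begin{proof}
Define
\[
 S_p=z_p^2+z_x^2+
 \begin{cases}
 \sum_{j\in N(p)\setminus\{x\}}z_j^2,&d_p\geq2,\\[2pt]
 \frac12\sum_{j\in N(x)\setminus\{p,y\}}z_j^2,&d_p=1,
 \end{cases}
\]
and define $S_q$ symmetrically. Only the terms of weight $1/2$ can occur in both expressions, so $S_p+S_q\leq\|z\|^2$. It remains to prove $S_p\geq c(\lambda)\varphi_p^2$. This is trivial if $\varphi_p=0$, and otherwise we rescale $z$ so that $\varphi_p=1$. In each case let $k$ be the number of terms in the sum defining $S_p$.

\step{Case 1: $d_p\geq2$.}
Write $z_p=t$, so $z_x=t-\lambda$. The eigenvalue equation at $p$ gives $\sum_jz_j=kt+\lambda(1-t)$. Since $z_j^2\geq2tz_j-t^2$ and $k\geq1$,
\[
 \sum_jz_j^2\geq kt^2+2\lambda t(1-t)\geq t^2+2\lambda t(1-t).
\]
Therefore $S_p\geq\lambda^2+(3-2\lambda)t^2$. The right side is linear in $t^2$ and takes the values $\lambda^2$ and $2+(2-\lambda)^2$ at $t^2=0$ and $t^2=2$. Thus $S_p\geq2$ when $t^2\leq2$. When $t^2>2$, use $S_p\geq t^2$.

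\step{Case 2: $d_p=1$.}
Now $z_p=1$ and $z_x=1-\lambda<0$. The equation at $x$ gives
\[
 -\sum_jz_j=\lambda(2-\lambda)+k(\lambda-1)+A_{xy}(z_y-z_x).
\]
The last term is nonnegative by Lemma~\ref{lem:balance}. The right side is thus positive, so $k\geq1$, and
\[
 \sum_jz_j^2\geq\frac{\bigl(\lambda(2-\lambda)+k(\lambda-1)\bigr)^2}{k}
 \geq4\lambda(2-\lambda)(\lambda-1).
\]
Hence $S_p\geq1+(\lambda-1)^2+2\lambda(2-\lambda)(\lambda-1)=2+\lambda(2-\lambda)(2\lambda-3)$.
\end{proof}

\begin{proposition}\label{prop:disjoint}
In the first configuration of Lemma~\ref{lem:configurations}, $G\cong P_4$.
\end{proposition}
\begin{proof}
Here $R(w)=h(w)=2$, so $\lambda\leq2$. If $\lambda=2$, apply Lemmas~\ref{lem:mass} and~\ref{lem:two}. Suppose $\lambda<2$. By \eqref{eq:z}, \eqref{eq:flow}, and Lemma~\ref{lem:local},
\[
 \|z\|^4=(w^Tz)^2\leq2\lambda^2(\varphi_p^2+\varphi_q^2)
 \leq\frac{2\lambda^2}{c(\lambda)}\|z\|^2.
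\]
Lemma~\ref{lem:mass} gives $\|z\|^2\geq2\lambda\bigl(1-(2-\lambda)/(2\sqrt2)\bigr)$. Together these imply
\[
 c(\lambda)\leq K(\lambda):=\frac{2\sqrt2\,\lambda}{\lambda+2\sqrt2-2}.
\]
The function $K$ is strictly increasing, with $K(3/2)<1.83$ and $K(2)=2$. For $3/2\leq\lambda<2$ we have $c(\lambda)=2>K(\lambda)$. For $\sqrt2<\lambda<3/2$ we have
\[
 c(\lambda)>2-(2\sqrt2-2)(3-2\sqrt2)>1.85>K(\lambda).
\]
Both cases are contradictory.
\end{proof}

\subsection{Pairs with a common vertex}
\begin{proposition}\label{prop:common}
In the second configuration of Lemma~\ref{lem:configurations}, $\ell=1$ and $G\cong P_3$.
\end{proposition}
\begin{proof}
\step{Step 1: exclude $\ell=2$.}
In this case $R(w)=4$ and $h(w)=3/2$, so $\sqrt2<\lambda\leq3/2$. Lemma~\ref{lem:mass} gives
\[
 \|z\|^2\geq f(\lambda):=4\lambda-\sqrt2\,\lambda(3/2-\lambda).
\]
Neither $p$ nor $q$ is adjacent to $m$, and $d_m\geq2$. The eigenvalue equation at $m$ yields
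\[
 \sum_{j\in N(m)}z_j^2\geq\frac{(d_m-\lambda)^2}{d_m}z_m^2
 \geq\frac{(2-\lambda)^2}{2}z_m^2.
\]
Thus $\|z\|^2\geq z_p^2+z_q^2+\bigl(1+(2-\lambda)^2/2\bigr)z_m^2$. Applying the Cauchy--Schwarz inequality to $\|z\|^2=|z_p+z_q-2z_m|$ gives
\[
 \|z\|^2\leq g(\lambda):=2+\frac8{2+(2-\lambda)^2}.
\]
But $f(\sqrt2)=6\sqrt2-3>4+\sqrt2=g(\sqrt2)$, and $f'>4>g'$ on $[\sqrt2,3/2]$. This is a contradiction.

\step{Step 2: compute the two supports when $\ell=1$.}
We compare two resolvents by interlacing, in the manner of the cut-edge argument in \cite{trees}. Let $L_0$ be the Laplacian of $G-\{pm,qm\}$, and put $g_j(t)=\ee_j^T(tI-L_0)^{-1}\ee_j$ for $j\in\{p,q,m\}$. Each $g_j$ has positive residues with sum one, and has a pole at zero. If $B$ has columns $\ee_p-\ee_m$ and $\ee_q-\ee_m$, then $L=L_0+BB^T$, so
\[
 B^T(tI-L)^{-1}B=(I-\Gamma)^{-1}-I,\qquad
 \Gamma=\begin{pmatrix}g_p+g_m&g_m\\g_m&g_q+g_m\end{pmatrix}.
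\]
The two diagonal entries agree by \eqref{eq:cospectral}, whence $g_p=g_q$. The vectors $(1,-1)^T$ and $(1,1)^T$ now diagonalize $\Gamma$, and $B$ maps them to $\pm w_+$ and $\pm w$. Reading off the poles gives
\[
 \Phi^+=\{t:g_p(t)=1\},\qquad \Phi^-=\{t:g_p(t)+2g_m(t)=1\}.
\]

\step{Step 3: identify the graph.}
Let $\theta_1,\ldots,\theta_r$ be the poles of $g_p$. They are also poles of $g_p+2g_m$. Let $\alpha_i$ and $\beta_i$ be the least elements of $\Phi^+$ and $\Phi^-$ greater than $\theta_i$. Lemma~\ref{lem:interlace} gives
\[
 \sum_i(\alpha_i-\theta_i)=1,\qquad \sum_i(\beta_i-\theta_i)\leq3.
\]
We have $\beta_i>\theta_i\geq\alpha_i-1$ and $|\beta_i-\alpha_i|\geq\sqrt2$, so $\beta_i\geq\alpha_i+\sqrt2$. Hence $1+r\sqrt2\leq3$ and $r=1$. Thus $g_p=g_q=1/t$, which means that $p,q$ are leaves of $G$, and $\Phi^+=\{1\}$. Since $\min\Phi=1$ is rational, Lemma~\ref{lem:arithmetic}(iii) gives $\lambda\geq3=h(w)$. Therefore $w$ is an eigenvector. A third neighbor of $m$ would have a nonzero coordinate in $Lw$, so $G\cong P_3$.
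\end{proof}

\subsection{The classification for trees}\label{sec:conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:bridges}]
Lemma~\ref{lem:configurations} and Propositions~\ref{prop:disjoint} and~\ref{prop:common} give the two graphs. In $P_3$ the pairs are its edges. In $P_4$ the paths $P,P'$ differ exactly in the two end edges, which leaves the stated pairs.

Conversely, in each listed case reversal of the path interchanges the two pairs. On $\one^\perp$, the symmetric and antisymmetric eigenvalues of $L$ are $\{3\}$ and $\{1\}$ for $P_3$, and $\{2\}$ and $\{2\pm\sqrt2\}$ for $P_4$. The converse in Lemma~\ref{lem:arithmetic} gives transfer at times $\pi/2$ and $\pi/\sqrt2$, respectively.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trees}]
(i) Changing signs on one bipartition class conjugates the signless Laplacian to $L$, and preserves the set of vectors $\pm\ee_a\pm\ee_b$. It therefore suffices to treat $L$. The evolution preserves $\one^\perp$, so both states are pair states or both are plus states. Theorem~\ref{thm:bridges} excludes the first possibility.

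For plus states $u,v$, we have $\min\Phi=0\in\Phi^+$, so $\min\Phi^-\geq2$ by Lemma~\ref{lem:arithmetic}. The vector $w=u-v$ is an integer combination of edge vectors, with $\|w\|^2\in\{2,4\}$. Moreover $R(w)\leq\|w\|^2/2$, with equality only if $Lw=2w$. If $\|w\|^2=2$, then $w$ is a single edge vector with $Lw=2w$. This forces $T\cong P_2$, which has only one plus state. If $\|w\|^2=4$, then $w$ is a sum of the vectors of two disjoint edges, again with $Lw=2w$. Lemma~\ref{lem:two} gives $T\cong P_4$.

(ii) Let $B$ be the unsigned incidence matrix of $T$, let $Q=BB^T$ be its signless Laplacian, and let $A'$ be the adjacency matrix of its line graph. Then $QB=B(2I+A')$. As observed in \cite[Section~7]{kim}, vertex transfer for $A'$ thus gives transfer for $Q$ between two columns of $B$. These are plus states.
\end{proof}

\section{Graphs of maximum degree at most four}\label{sec:degree}
Let $G$ be connected, with maximum degree at most four, and suppose $A$ admits PST between $u=\ee_a$ and $v=\ee_b$. Let $\rho$ be the spectral radius. By Perron--Frobenius theory, $\rho\in\Phi^+$, $\Phi\subset[-\rho,\rho]$, and $\rho\leq4$, with equality only if $G$ is $4$-regular. Since $E_\mu u=\pm E_\mu v$, the vertices $a,b$ have the same degree $D$. Put
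\[
 \varepsilon=A_{ab},\qquad C=N(a)\cap N(b),\qquad r=|C|,
\]
and let $X,Y$ be the sets of neighbors of $a,b$, respectively, outside $C\cup\{a,b\}$. The probability distribution $\mu\mapsto\|E_\mu w_\pm\|^2/2$ on $\Phi^\pm$ has
\begin{equation}\label{eq:moments}
 \text{mean }\pm\varepsilon\qquad\text{and second moment }D\pm r.
\end{equation}

\subsection{The possible supports}
\begin{lemma}\label{lem:supports}
One of the following holds:
\begin{enumerate}
\item $G$ and $\{a,b\}$ are as in Theorem~\ref{thm:degree}\textup{(i)} or \textup{(ii)}.
\item $\kappa\in\{\sqrt2,2\}$, $\rho=2\kappa$, $\Phi^-=\{\pm\kappa\}$, and $\{\pm2\kappa\}\subseteq\Phi^+\subseteq\{0,\pm2\kappa\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\step{Case 1: $|\Phi^-|=1$.}
By \eqref{eq:moments}, $\Phi^-=\{-\varepsilon\}$. If $\varepsilon=0$, then $N(a)=N(b)$, and $\Phi^+$ consists of odd multiples of $\kappa$. Since $3\kappa>4$, we get $A^2w_+=\kappa^2w_+$. No vertex other than $a,b$ is then adjacent to $C$, so $G=K_{2,D}$.

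Let $\varepsilon=1$. An irrational $\kappa$ would make $\Phi$ symmetric about $-1$, giving the impossible element $-2-\rho$. Thus $\kappa$ is an even integer and $\rho+1\leq5$ is an odd multiple of $\kappa$. Either $\rho=1$ and $G=K_2$, or $(\rho,\kappa)=(3,4)$. The latter gives $\Phi^+=\{3\}$, contrary to \eqref{eq:moments}.

\step{Case 2: $|\Phi^-|\geq2$ and $\kappa$ is irrational.}
Write $\rho=s+j\kappa$ as in Lemma~\ref{lem:arithmetic}. Then $s-j\kappa\geq-\rho$ gives $s\geq0$, and $|\Phi^-|\geq2$ gives $j\geq2$. From $\rho\leq4$ we obtain $\kappa=\sqrt2$, $j=2$, and $s\in\{0,1\}$. Thus $\Phi^-=\{s\pm\sqrt2\}$, and $s=0$ gives (ii).

If $s=1$, then $\mu^2=2\mu+1$ on $\Phi^-$, so $D-r=1-2\varepsilon$. Hence $\varepsilon=0$, $X=\{x\}$, $Y=\{y\}$, and $Aw_-=\ee_x-\ee_y$. The $x$ coordinate of $A^2w_-=2Aw_-+w_-$ reads $-A_{xy}=2$, which is impossible.

\step{Case 3: $|\Phi^-|\geq2$ and $\kappa\in2\Z$.}
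Now $\rho-3\kappa\geq-\rho$, so $\kappa=2$, $\rho\in\{3,4\}$, and $\Phi^-=\{\rho-2,\rho-6\}$.

Let $\rho=3$. Then $\mu^2=\pm2\mu+3$ on $\Phi^\pm$, and \eqref{eq:moments} gives $D\pm r=3+2\varepsilon$. Thus $r=\varepsilon=0$ and $D=3$. Adding and subtracting the equations $A^2w_\pm=\pm2Aw_\pm+3w_\pm$ yields
\[
 A\one_X=3\ee_a+2\,\one_Y,\qquad A\one_Y=3\ee_b+2\,\one_X.
\]
There are no further vertices, and $X\cup Y$ induces a six-cycle with parts $X,Y$. Hence $G=Q_3$, with $a,b$ antipodal.

Let $\rho=4$. Then $G$ is $4$-regular, $D-r=4$, and $r=0$. Let $\nu_\pm$ be the masses at $\pm4$ of the distribution on $\Phi^+\subseteq\{0,\pm4\}$. By \eqref{eq:moments}, $\nu_\pm=(1\pm\varepsilon)/8$. For $\varepsilon=0$ this gives (ii). For $\varepsilon=1$, regularity gives $2/|V(G)|=\nu_+=1/4$, so $V(G)=\{a,b\}\cup X\cup Y$. The equation $A^2w_-=4w_-$ becomes
\[
 A(\one_X-\one_Y)=3w_-+\one_X-\one_Y.
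\]
Each vertex of $X\cup Y$ has three neighbors in that set, hence two on its own side and one on the other. Thus $G=K_4\square K_2$, with $ab$ joining the two copies of $K_4$.
\end{proof}

\subsection{The layered graphs}
\begin{proposition}\label{prop:layered}
In case \textup{(ii)} of Lemma~\ref{lem:supports}, $G$ is one of $J_1,\ldots,J_6$ or belongs to $\mathcal H$. Conversely, all these graphs admit PST between $a,b$.
\end{proposition}
\begin{proof}
\step{Step 1: derive the counting conditions.}
Since $-\rho\in\Phi^+$, the graph is bipartite. Its eigenvector for $-\rho$ is orthogonal to $w_-$, so $a,b$ lie in the same class. The nonnegative vector
\[
 \eta=Aw_+=\one_X+\one_Y+2\,\one_C
\]
satisfies $A^2\eta=4\kappa^2\eta$. The set on which it is positive is therefore closed under walks of length two, and is the whole opposite class. Thus $G$ is a layered graph.

The equation $A^2w_-=\kappa^2w_-$ says that $|X|=|Y|=\kappa^2$ and that each $Z\in\mathcal Z$ satisfies $|Z\cap X|=|Z\cap Y|$. Give $Z$ the weight $\omega(Z)=|Z\cap X|+|Z\cap C|$. Then $A\eta$ takes the value $\kappa^2+2r$ at $a,b$ and $2\omega(Z)$ at $Z$. Hence $A^2\eta=4\kappa^2\eta$ is equivalent to
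\begin{equation}\label{eq:weights}
 \sum_{Z\ni j}\omega(Z)=
 \begin{cases}
 \tfrac32\kappa^2-r,&j\in X\cup Y,\\
 3\kappa^2-2r,&j\in C.
 \end{cases}
\end{equation}
Conversely, these conditions give $\Phi^-\subseteq\{\pm\kappa\}$ and $\Phi^+\subseteq\{0,\pm2\kappa\}$, and so imply PST at time $\pi/\kappa$. They hold for each $J_i$ with $\kappa=\sqrt2$, and for each graph in $\mathcal H$ with $\kappa=2$.

\step{Step 2: solve the conditions.}
The degree bound gives $|Z|\leq4$ and $\kappa^2+r\leq4$. If $\kappa=2$, then $r=0$. Each element of $X\cup Y$ lies in at most three members of $\mathcal Z$, each of weight at most two, with total weight six. Equality holds throughout, and $G\in\mathcal H$. Let $\kappa=\sqrt2$.

If $r=0$, each element has total weight three. A member of weight two equals $X\cup Y$. If there is one, it is unique, and the remaining members form a matching between $X$ and $Y$, giving $J_1$. Otherwise $\mathcal Z$ is a $3$-regular bipartite multigraph on $X\cup Y$, giving $J_2$ or $J_3$.

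If $r=1$, the element of $C$ has total weight four and lies in at most two members, each of weight at most two. So there are exactly two, each meeting both $X$ and $Y$. Every element of $X\cup Y$ has total weight two, so these two members partition $X\cup Y$ and there are no others. This gives $J_4$.

If $r=2$, each element of $X\cup Y$ has total weight one. The members meeting $X\cup Y$ thus form a matching between $X$ and $Y$ and avoid $C$. Each element of $C$ has total weight two. The remaining members are one copy of $C$, giving $J_5$, or two copies of each singleton, giving $J_6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Lemma~\ref{lem:supports} and Proposition~\ref{prop:layered} prove necessity, and sufficiency in (iii). For $K_{2,k}$ we have $\Phi^-=\{0\}$ and $\Phi^+=\{\pm\sqrt{2k}\}$, so transfer occurs. At time $\pi/2$ the evolution on $K_2$ is a multiple of the transposition, and that on $K_4$ is scalar. The evolution on a Cartesian product is the tensor product of the evolutions on its factors. This verifies $K_2$, $Q_3$, and $K_4\square K_2$.
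\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lattices}]
The graphs $K_{2,4}$, $K_4\square K_2$, $J_1,\ldots,J_6$, and those in $\mathcal H$ all have a vertex of degree four. This proves (i). The hexagonal lattice is cubic and has no four-cycle, which gives (ii).

A finite subgraph of the square lattice has a vertex of degree at most two and contains no $K_{2,3}$. Apart from the graphs in (iii), this leaves only $J_3$ and $J_6$. In the lattice, the outer neighbors of two opposite corners of a square are at distance at least four from each other. In $J_3$, however, $x_1,y_1$ are opposite corners of a four-cycle whose outer neighbors $a$ and $\{x_2,y_1\}$ are at distance two. In $J_6$ the same holds for the corners $a,b$ and their outer neighbors $x_1,y_1$. The four graphs in (iii) are subgraphs of the lattice.
\end{proof}

The proof of Theorem~\ref{thm:bridges} uses bridges for both pairs. We do not know whether one pair suffices.

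\begin{question}
Let $G$ be a connected graph other than $P_3$ and $P_4$, and let $ab$ be a bridge of $G$. Can $L$ admit PST from $\ee_a-\ee_b$ to another pair state?
\end{question}

\end{document}
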